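\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sp}{\mathcal S}
\newcommand{\GG}{\mathfrak G}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

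\title[Optimal invariant spaces for arbitrary groups]{Optimal invariant spaces for arbitrary groups and their Parseval frame generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a projective unitary representation of an arbitrary group on a separable Hilbert space and a finite set of data, we prove that among the invariant spaces with $n$ generators there is one nearest to the data. This answers a question of Aldroubi and Tessera. The error may be any lower semicontinuous monotone function of the distances, and the spaces may be required to have extra invariance under any group that contains the given one as a normal subgroup. For least squares without extra invariance, we find the exact error, construct generators and characterize uniqueness. The orbits of the generators form a Parseval frame when the group is countable and its Bessel vectors are dense. For data distributed according to a measure, we show that a continuous nondecreasing loss $\psi(\operatorname{dist}^2)$ always admits an optimal space if and only if $\psi$ is concave. The counterexamples occur already for shift-invariant spaces in $L^2(\R^d)$.
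\end{abstract}

\maketitle

\section{Introduction}

A class of signals with symmetries is commonly modeled by a space of the form
\[
\Sp_\Gamma(\Phi):=\overline{\operatorname{span}}\,\{\pi(\gamma)\varphi_i:\ \gamma\in\Gamma,\ i=1,\dots,n\},
\]
where $\pi$ is a unitary representation of a group $\Gamma$ on a separable complex Hilbert space $\HH$, and $\Phi=\{\varphi_1,\dots,\varphi_n\}\subset\HH$ is a set of \emph{generators}. Integer translations on $L^2(\R^d)$ give the shift-invariant spaces. To include time-frequency shifts, we allow $\pi$ to be projective: $\pi(e)=I$, and $\pi(g)\pi(h)$ is a unimodular multiple of $\pi(gh)$. No topology on the group is needed.

A model may also be required to have more symmetries than those that generate it. We therefore let $\pi$ be defined on a group $G$ having $\Gamma$ as a normal subgroup, and for $n\ge1$ we put
\[
\VV_n:=\{\Sp_\Gamma(\Phi):\ \#\Phi\le n,\ \Sp_\Gamma(\Phi)\text{ is invariant under }\pi(G)\}.
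\]
The basic case is $\Gamma=G$. We write $P_V$ for the orthogonal projection onto $V$.

\begin{problem}\label{P1}
Let $\F=\{f_1,\dots,f_m\}\subset\HH$, and let $\Psi:[0,\infty)^m\to\R$ be lower semicontinuous and nondecreasing in each variable. Find $V\in\VV_n$ that minimizes
\[
\Psi\big(\|f_1-P_Vf_1\|^2,\dots,\|f_m-P_Vf_m\|^2\big).
\]
\end{problem}

The choice $\Psi(t)=\sum_i w_it_i$, with $w_i\ge0$, is the least squares problem. We denote its infimum by $\E(\F,w,n)$, or by $\E(\F,n)$ if all the weights are $1$. Other choices give the $\ell^p$ errors and the worst-case error.

Aldroubi, Cabrelli, Hardin and Molter \cite{ACHM07} solved the least squares problem for shift-invariant spaces. They applied the Eckart--Young theorem at each frequency, and obtained the error and a set of Parseval frame generators. That approach has since been carried to extra invariance in abelian settings \cite{AKTW12,CM16,CMP17,CMP20} and to commuting time-frequency shifts \cite{BCHM20b}. Barbieri, Cabrelli, Hern\'andez and Molter \cite{BCHM20a} treated semidirect products of a lattice with a group of automorphisms, under a Borel section hypothesis that holds for the crystallographic groups that split. Aldroubi and Tessera \cite[\S3.3]{AT11} asked whether a least squares minimizer exists for every unitary representation of a locally compact $\sigma$-compact group $\Gamma=G$, and they treated abelian groups. To our knowledge the general question has remained open. All these papers deal with least squares.

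We show that Problem \ref{P1} always has a solution. In this generality there need be no finite dimensional fibers, and a nonlinear $\Psi$ couples the fibers even when they exist. We use the center-valued von Neumann dimension in their place, and we relax the problem to a convex set whose extreme points turn out to be projections onto members of $\VV_n$ (Section \ref{sec-reduction}). The same method determines for which losses the result survives when the data set is infinite.

\section{Main Theorems}\label{mainths}

Our first theorem concerns existence. It rests on a property of the set of attainable error bounds,
\[
\RR(\F,n):=\{t\in\R^m:\ \text{some }V\in\VV_n\text{ has }\|f_i-P_Vf_i\|^2\le t_i\text{ for all }i\}.
\]

\begin{theorem}\label{existence}
Let $\pi$ be a projective unitary representation of any group $G$ on $\HH$, let $\Gamma$ be a normal subgroup, and let $\F=\{f_1,\dots,f_m\}\subset\HH$.
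\begin{enumerate}
\item The set $\RR(\F,n)$ is closed. For every $\Psi$, Problem \ref{P1} has a solution $V$, which can be chosen inside $\Sp_G(\F)$.
\item If $\pi$ has no irreducible subrepresentation, then $\RR(\F,n)$ is convex and
\begin{equation}\label{minimax}
\min_{V\in\VV_n}\ \max_i\|f_i-P_Vf_i\|^2=\max\Big\{\E(\F,w,n):\ w_i\ge0,\ \sum_iw_i=1\Big\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remarks}\
\begin{itemize}
\item[(i)] Taking $\Gamma=G$ and $\Psi(t)=\sum t_i$ answers the question of \cite{AT11}. By \cite{ACM08}, least squares optimal unions of any fixed number of spaces from $\VV_n$ then exist as well.
\item[(ii)] Part (2) applies to shift-invariant spaces in $L^2(\R^d)$.
\item[(iii)] Neither the normality of $\Gamma$ nor the unitarity of $\pi$ can be dropped, even for least squares (Examples \ref{nonnormal} and \ref{nonunitary}).
\end{itemize}
\end{remarks}

To solve the least squares problem explicitly we need a Gramian. The von Neumann algebra $\A=\pi(\Gamma)''$ has a unique central projection $z$ such that $\A_0=z\A$ is finite and $(1-z)\A$ is properly infinite; either part may be zero. Put $\HH_0=z\HH$ and $\HH_\infty=(1-z)\HH$, and fix $v_1,v_2,\ldots\in(1-z)\A$ with $v_j^*v_k=\delta_{jk}(1-z)$.

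Write the center of $\A_0$ as $L^\infty(\Omega,\nu)$, with $\nu$ a finite measure. Let $T:\A_0\to L^\infty(\Omega,\nu)$ be the center-valued trace, and let $\tau(a)=\int T(a)\,d\nu$. We extend $T$ and $\tau$ to $M_m(\A_0)$ by summing over the diagonal. For $f,g\in\HH$, define $[f,g]\in L^1(\A_0,\tau)$ by
\[
\tau(a[f,g])=\langle af,g\rangle,\qquad a\in\A_0 .
\]
For dual integrable representations of discrete groups, this is a version of the bracket of \cite{BHP15,BHP18}. The \emph{Gramian} of $\F$ is the matrix $\GG=([f_i,f_j])_{i,j}$. For each row $a\in\A_0^m$ we have $\tau(a\GG a^*)=\|\sum_ia_if_i\|^2$. Hence $\GG$ is a positive element of $L^1(M_m(\A_0),\tau)$ and, if $s$ denotes its support projection, the formula
\[
W(a\GG^{1/2})=\sum_{i=1}^ma_if_i
\]
defines a unitary map of left $\A_0$-modules from the space of rows $L^2(\A_0)^ms$ onto $z\Sp_\Gamma(\F)$. For a projection $p\le s$ in $M_m(\A_0)$, put $V(p)=W(L^2(\A_0)^mp)$. Also put $V_\infty=(1-z)\Sp_\Gamma(\F)$.

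The eigenvalues of the classical Gramian are replaced by a center-valued form of the generalized singular numbers (cf.\ \cite{FK86}). For $t\ge0$ and $u>0$, let
\[
N(t,\omega)=T\big(\one_{(t,\infty)}(\GG)\big)(\omega),\qquad
\lambda(u,\omega)=\inf\{t\ge0:\ N(t,\omega)\le u\}.
\]
We take a version of $N$ that is nonincreasing and right continuous in $t$, obtained from its values at rational $t$. Finally, set
\[
\theta(\omega)=\lambda(n,\omega),\qquad \Omega_+=\{\theta>0\},
\]
\[
p_-=\one_{(0,\infty)}(\GG-\theta),\qquad p_+=s\,\one_{[0,\infty)}(\GG-\theta).
\]
We state the next two theorems with unit weights. General weights amount to replacing $f_i$ by $\sqrt{w_i}f_i$.

\begin{theorem}\label{construction}
Let $\Gamma=G$ and $n\le m$.
\begin{enumerate}
\item The least squares error is
\begin{equation}\label{err}
\E(\F,n)=\int_\Omega\int_n^m\lambda(u,\omega)\,du\,d\nu(\omega).
\end{equation}
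\item There is a projection $p\in M_m(\A_0)$ such that
\begin{equation}\label{star}
p_-\le p\le p_+\qquad\text{and}\qquad T(p)=n\ \text{ a.e.\ on }\Omega_+ .
\end{equation}
For any such $p$, the space $V=V(p)\oplus V_\infty$ is optimal. There is an $n\times m$ matrix $y$ over $\A_0$ with $y^*y=p$, and $V$ is generated by
\begin{equation}\label{gen}
\varphi_i=\lim_{\varepsilon\downarrow0}\sum_{j=1}^m\big(y(\GG+\varepsilon)^{-1/2}\big)_{ij}f_j+\delta_{i1}\sum_{j=1}^mv_jf_j,\qquad i=1,\dots,n .
\end{equation}
\item Suppose that $G$ is countable and that the vectors whose orbits are Bessel sequences are dense in $\HH$. Then $\HH_\infty=0$, and $\nu$ can be chosen, independently of $\F$, so that $\{\pi(g)\varphi_i:\ g\in G,\ i=1,\dots,n\}$ is a Parseval frame for $V$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{unique}
Let $\Gamma=G$ and $n\le m$. The least squares optimal spaces contained in $\Sp_G(\F)$ are exactly the spaces $V(p)\oplus V_\infty$ with $p$ as in \eqref{star}. There is only one of them if and only if, for almost every $\omega$, there is no neighborhood of $n$ on which $\lambda(\cdot,\omega)$ is a positive constant. If $\HH_\infty=0$ and $T(s)\ge n$ a.e., then every optimal space is contained in $\Sp_G(\F)$.
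\end{theorem}

\begin{remarks}\
\begin{itemize}
\item[(i)] For integer translations, $\A=L^\infty([0,1]^d)$ and $\GG(\omega)$ is the usual Gramian. If $\lambda_1(\omega)\ge\dots\ge\lambda_m(\omega)$ are its eigenvalues, then $\lambda(u,\omega)=\lambda_{\lfloor u\rfloor+1}(\omega)$ for $u<m$, and we recover the formulas of \cite{ACHM07}.
\item[(ii)] For countable $G$, the density of Bessel vectors is necessary for Theorem \ref{construction}(3) to hold for all data, as the case $m=n=1$ shows. It holds for every discrete group of isometries of Euclidean or hyperbolic space acting on $L^2$, since bounded functions of compact support are Bessel vectors. This includes the crystallographic groups that do not split. It also holds for the time-frequency shifts along any lattice of $\R^{2d}$, rational or not, since Schwartz functions are Bessel vectors.
\item[(iii)] When $\Gamma\ne G$ we prove existence, but we give no formula for the error.
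\end{itemize}
\end{remarks}

A finite data set is often a sample from a distribution, and one may ask for a space that is optimal for the distribution itself. The answer now depends on the loss.

\begin{theorem}\label{measures}
Let $\psi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. For a positive Borel measure $\mu$ on $\HH$, put
\[
R_\mu(V)=\int_\HH\psi\big(\|f-P_Vf\|^2\big)\,d\mu(f).
\]
\begin{enumerate}
\item If $\psi$ is concave, then $R_\mu$ attains its minimum on $\VV_n$, for all $G,\Gamma,\pi,n$ and $\mu$.
\item If $\psi$ is not concave, then for all $d,n\ge1$ there is a compactly supported probability measure $\mu$ on $L^2(\R^d)$ such that $R_\mu$ has no minimizer among the shift-invariant spaces with at most $n$ generators.
\item For all $d,n\ge1$ there is a compact set $\mathcal C\subset L^2(\R^d)$ such that $\max_{f\in\mathcal C}\|f-P_Vf\|$ has no minimizer among those spaces.
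\end{enumerate}
\end{theorem}

In particular, measure the error by the $L^p(\mu)$ norm of the distance, $0<p\le\infty$. For finite data an optimal space exists for every $p$. It exists for all compactly supported probability measures exactly when $p\le2$.

\section{Preliminaries on Finitely Generated Invariant Spaces}

We use the comparison theory of projections and the theory of traces, as found in \cite[Chapters 6 and 8]{KR86} and \cite[Chapter V]{Tak79}. We write $p\precsim q$ if $p$ is Murray--von Neumann equivalent to a subprojection of $q$. Recall the following facts.
\begin{itemize}
\item For any projections $p,q$ there is a central projection $c$ with $cp\precsim cq$ and $(1-c)q\precsim(1-c)p$.
\item Projections whose central supports are not orthogonal have nonzero equivalent subprojections.
\item If $p$ is abelian and lies under the central support of $q$, then $p\precsim q$.
\end{itemize}
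The word \emph{weak} refers to the weak operator topology, in which the unit ball of $B(\HH)$ is compact and metrizable. Relations between functions on $\Omega$ are meant almost everywhere.

The closed $\pi(\Gamma)$-invariant spaces are the closed $\A$-submodules of $\HH$. A cyclic submodule of $\HH_0$ embeds isometrically in $L^2(\A_0)$ by $af\mapsto a[f,f]^{1/2}$. Thus $\HH_0$ embeds in $L^2(\A_0)\otimes\ell_2$. An operator $x$ on the latter space that commutes with $\A_0$ is a matrix of right multiplications by elements $x_{kl}\in\A_0$. For $x\ge0$ put
\[
D(x)=\sum_kT(x_{kk}):\ \Omega\to[0,\infty].
\]
For positive $x\in\A'$, we let $D(x)$ be the value on $zx$, extended by zero off $\HH_0$. The function $D(P_V)$ is the classical center-valued dimension of $zV$; see \cite{Bek04,Ens21} for its use in frame theory.

The map $D$ is an extended center-valued trace. That is, it is additive, homogeneous over $L^\infty(\Omega)_+$, normal, and satisfies $D(x^*x)=D(xx^*)$. It is faithful on the commutant of $\A_0$ in $L^2(\A_0)\otimes\ell_2$. We record three consequences.
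\begin{itemize}
\item[(D1)] For projections in this commutant, $D(p)\le D(q)<\infty$ implies $p\precsim q$. This follows from comparison and faithfulness. The same holds for $T$ on $M_m(\A_0)$.
\item[(D2)] By the trace property, $D$ is unchanged under isometric module maps, so it does not depend on the embedding. Nor does it depend on $\nu$, since multiplication by the square root of a Radon--Nikodym derivative identifies the corresponding bimodules $L^2(\A_0)$.
\item[(D3)] For each measurable $E$, the map $x\mapsto\int_ED(x)\,d\nu$ is a sum of positive vector functionals. It is therefore weakly lower semicontinuous on positive operators.
\end{itemize}

The following lemmas are essentially known. We prove them in the form in which they will be used.

\begin{lemma}\label{length}
A closed $\pi(\Gamma)$-invariant space $V$ has a set of at most $n$ generators if and only if $D(P_V)\le n$.
\end{lemma}

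\begin{proof}
Suppose that $V$ has $n$ generators. Project each of them onto the orthogonal complement of the space generated by the preceding ones. This writes $zV$ as an orthogonal sum of $n$ cyclic modules, each of dimension at most $1$.

Conversely, if $D(P_V)\le n$, then $zV$ embeds in $L^2(\A_0)^n$ by (D1). It is generated by the projections of the $n$ coordinate rows. Let $(g_k)$ be a bounded sequence with dense span in $(1-z)V$, and put $g=\sum_k2^{-k}v_kg_k$. Since $v_k^*g=2^{-k}g_k$, the vector $g$ generates $(1-z)V$. As $z\in\A$, adding $g$ to the first generator of $zV$ gives $n$ generators of $V$.
\end{proof}

Let $\M=\pi(G)'\subset\A'$. Let $\Sigma$ be the $\sigma$-algebra of those measurable $E\subset\Omega$ for which $\one_E\in\M$, and put $\ZZ=L^\infty(\Omega,\Sigma,\nu)$. Since $\ZZ\subset\A\cap\M$, it lies in the center of $\M$. The next lemma is the only place where the normality of $\Gamma$ enters.

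\begin{lemma}\label{normal}
We have $z\in\M$, and $D(x)$ is $\Sigma$-measurable for every positive $x\in\M$.
\end{lemma}

\begin{proof}
Let $U=\pi(g)$ with $g\in G$. Since $\Gamma$ is normal, $\alpha(a)=UaU^*$ is an automorphism of $\A$. By the uniqueness of $z$ and $T$, it fixes $z$ and commutes with $T$. It extends to a unitary from $L^2(\A_0,\tau)$ onto $L^2(\A_0,\tau\circ\alpha^{-1})$. If $J$ is our embedding of $\HH_0$, then $(\alpha\otimes1)JU^*$ is another one, and in it $UxU^*$ has the matrix $(\alpha(x_{kl}))$. By (D2), $D(UxU^*)=\alpha(D(x))$. For $x\in\M$, the projections $\one_{\{D(x)>t\}}$ are thus fixed by every such $\alpha$, and so they belong to $\M$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 4.2]{ACHM07}}]\label{inside}
Let $X$ be a closed $\pi(G)$-invariant space, and let $V\in\VV_n$. Then $V'=\overline{P_XV}$ belongs to $\VV_n$, and $\|f-P_{V'}f\|\le\|f-P_Vf\|$ for all $f\in X$.
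\end{lemma}

\begin{proof}
Since $P_X\in\M$, the space $V'$ is $\pi(G)$-invariant, and $V'=\Sp_\Gamma(P_X\Phi)$ if $V=\Sp_\Gamma(\Phi)$. For $f\in X$ we have $f-P_XP_Vf=P_X(f-P_Vf)$.
\end{proof}

\begin{lemma}\label{bessel}
Under the hypotheses of Theorem \ref{construction}(3), $\A$ is finite, and $\nu$ can be chosen so that $\{\pi(g)\}_{g\in G}$ is a Parseval frame for $L^2(\A,\tau)$.
\end{lemma}

\begin{proof}
Write $\pi(g)\pi(h)=\sigma(g,h)\pi(gh)$, and let $L_g\delta_h=\sigma(g,h)\delta_{gh}$ on $\ell_2(G)$. For a Bessel vector $f$, the bounded map $\delta_h\mapsto\pi(h)f$ intertwines $L$ and $\pi$. By polar decomposition, $\Sp_G(f)$ is equivalent to a subrepresentation of $L$. Projections onto invariant spaces preserve Bessel vectors, so a maximal orthogonal family of such spaces $\Sp_G(f)$ spans $\HH$.

Thus $\pi$ is contained in a multiple of $L$, and $L_g\mapsto\pi(g)$ extends to a normal $*$-homomorphism of $L(G)''$ onto $\A$. This identifies $\A$ with $cL(G)''$ for a central projection $c$. The functional $a\mapsto\langle a\delta_e,\delta_e\rangle$ is a faithful normal finite trace on $cL(G)''$, so it equals $\int T\,d\nu$ for a suitable $\nu$. With this choice $L^2(\A,\tau)=c\,\ell_2(G)$, and $\pi(g)$ corresponds to $c\delta_g$. These vectors are the projections of an orthonormal basis.
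\end{proof}

\section{Proofs}

We begin by embedding $\VV_n$ in a compact convex set of operators, whose extreme points we then study. This yields the existence statements. Next we treat least squares by a direct computation, and we end with the counterexamples.

\subsection{Reduction}\label{sec-reduction}

By Lemmas \ref{length} and \ref{normal}, if $V\in\VV_n$ then $zV\oplus\HH_\infty\in\VV_n$. The latter space contains $V$, and its distance from $f$ equals the distance from $zf$ to $zV$. To prove the existence and convexity statements, we may therefore replace $\HH$ by $\HH_0$ and each datum $f$ by $zf$. We assume that $z=1$ until the end of Section \ref{sec-P1}.

The projections onto the members of $\VV_n$ form the set
\[
\PP=\{p\in\M:\ p\text{ is a projection and }D(p)\le n\}.
\]
Let $\K$ be the weakly closed convex hull of $\PP$. It is weakly compact, and by (D3) its elements satisfy $0\le x\le1$ and $D(x)\le n$. Moreover,
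\begin{equation}\label{patch}
x,x'\in\K,\ E\in\Sigma\quad\Longrightarrow\quad\one_Ex+(1-\one_E)x'\in\K .
\end{equation}
Indeed, $\PP$ has this property, and it passes to convex hulls and to weak closures. The squared distance $\|f-pf\|^2$ extends to the affine, weakly continuous function $\langle(1-x)f,f\rangle$ of $x\in\K$. Minimizers over $\K$ thus exist by compactness. To return from $\K$ to $\PP$ we must answer the following question.

\begin{problem}\label{P2}
Does every extreme point of $\K$ belong to $\PP$?
\end{problem}

The set $\PP$ need not be weakly closed. Also, when $\Gamma\ne G$, the set $\K$ can be smaller than $\{x\in\M:\ 0\le x\le1,\ D(x)\le n\}$, and the latter can have extreme points that are not projections. For instance, take $\Gamma$ trivial, $n=1$, and $\pi$ irreducible on $\C^2$.

\subsection{Solution to Problem \ref{P2}}

\begin{theorem}\label{extreme}
Every extreme point of $\K$ belongs to $\PP$.
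\end{theorem}

We first locate the parts of $\M$ on which the dimension takes discrete values. Call a nonzero projection $q\in\M$ \emph{elementary} if $q\M q=\ZZ q$ and $D(q)<\infty$. Choose a maximal family $q_1,q_2,\dots$ of elementary projections whose central supports $c_1,c_2,\dots$ in $\M$ are pairwise orthogonal. The family is at most countable, and may be empty. Put
\[
d_j=D(q_j),\qquad c_0=1-\sum_{j\ge1}c_j .
\]
By maximality, no elementary projection lies under $c_0$. For $j\ge1$ and a projection $p\le c_j$ in $\M$, we have:
\begin{itemize}
\item[(a)] if $D(p)<\infty$, then $D(p)(\omega)$ is an integer multiple of $d_j(\omega)$ for almost every $\omega$;
\item[(b)] if $p$ is elementary, then $D(p)\le d_j$.
\end{itemize}
To see (a), write $p$, by exhaustion, as an orthogonal sum of projections equivalent to subprojections of $q_j$. Every subprojection of $q_j$ has the form $\one_Eq_j$, and so has dimension $\one_Ed_j$. In (b), $p$ is abelian, and hence $p\precsim q_j$.

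A \emph{budget} is a family $b=(b_j)_{j\ge0}$ of nonnegative $\Sigma$-measurable functions such that $\sum_jb_j\le n$ and, for $j\ge1$, $b_j$ is pointwise an integer multiple of $d_j$. Put
\[
\K_b=\{x\in\M:\ 0\le x\le1,\ D(xc_j)\le b_j\text{ for all }j\ge0\}.
\]
This set is convex, and it is weakly compact by (D3).

\begin{lemma}\label{budget}
For every budget $b$, the extreme points of $\K_b$ belong to $\PP$. Consequently $\K_b\subset\K$.
\end{lemma}

\begin{proof}
Let $x$ be extreme in $\K_b$. Fix $j$, and for $0<\varepsilon<1/2$ put $e_\varepsilon=c_j\one_{[\varepsilon,1-\varepsilon]}(x)$. We show that $e_\varepsilon=0$.

Since $D(e_\varepsilon)\le n/\varepsilon$, the trace $D$ extends to a positive $\ZZ$-linear map from $e_\varepsilon\M e_\varepsilon$ to $\ZZ$. If $y\in e_\varepsilon\M e_\varepsilon$ is self-adjoint, $\|y\|\le\varepsilon$ and $D(y)=0$, then $x\pm y\in\K_b$, and so $y=0$. Thus the extended map is injective. Any self-adjoint $y\in e_\varepsilon\M e_\varepsilon$ satisfies $|D(y)|\le\|y\|D(e_\varepsilon)$. Hence $D(y)=D(\zeta e_\varepsilon)$ for some real $\zeta\in\ZZ$, and therefore $y=\zeta e_\varepsilon$. It follows that $e_\varepsilon$ is zero or elementary. This settles the case $j=0$.

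Let $j\ge1$, and put $e=c_j\one_{(0,1)}(x)$ and $r=c_j\one_{\{1\}}(x)$. Since $e_\varepsilon\uparrow e$ as $\varepsilon\downarrow0$, (b) gives $D(e)\le d_j$. We have $D(xc_j)\ge D(r)+\varepsilon D(e_\varepsilon)$ for every $\varepsilon$, so
\[
D(r)<D(xc_j)\le b_j\qquad\text{on }\{D(e)>0\}.
\]
Both $D(r)$ and $b_j$ are integer multiples of $d_j$, and hence $D(r)+d_j\le b_j$ on this set. Therefore $D(r+e)\le b_j$ on all of $\Omega$. Since $0\le(x\pm\varepsilon e_\varepsilon)c_j\le r+e$, we obtain $x\pm\varepsilon e_\varepsilon\in\K_b$. So $e_\varepsilon=0$.

Thus $x$ is a projection, and $D(x)\le\sum_jb_j\le n$. The last assertion follows from the Krein--Milman theorem.
\end{proof}

It remains to find a budget for each extreme point of $\K$. We use the principle that a sequence cannot oscillate around an extreme weak limit, which is familiar from the calculus of variations \cite{Vis84}.

\begin{proof}[Proof of Theorem \ref{extreme}]
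Let $x$ be extreme in $\K$. By Milman's theorem (see the Appendix), there are $p_k\in\PP$ converging weakly to $x$. Put $b_0=D(xc_0)$. For $j\ge1$, let $b_j$ be pointwise the least nonnegative integer multiple of $d_j$ that is at least $D(xc_j)$. This makes sense also on $E=\{d_j=0\}$: there $\one_Eq_j=0$ by faithfulness, so $\one_Ec_j=0$ and $D(xc_j)=0$.

We claim that for fixed $j\ge0$ and $\varepsilon>0$, the sets
\[
E_k=\{D(p_kc_j)<b_j-\varepsilon\}\in\Sigma
\]
satisfy $\nu(E_k)\to0$. There is a bounded function $\eta>0$, independent of $k$, such that
\begin{equation}\label{gap}
D(p_kc_j)\le D(xc_j)-\eta\qquad\text{on }E_k .
\end{equation}
For $j=0$ take $\eta=\varepsilon$. For $j\ge1$, (a) gives $D(p_kc_j)\le b_j-d_j$ on $E_k$. So we may take $\eta=D(xc_j)-(b_j-d_j)$ where $b_j>0$, and $\eta=1$ elsewhere.

Consider any subsequence along which $\one_{E_k}\to\zeta$ and $\one_{E_k}p_k\to y$ weakly. By \eqref{patch}, the operators
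\[
\one_{E_k}p_k+(1-\one_{E_k})x\qquad\text{and}\qquad(1-\one_{E_k})p_k+\one_{E_k}x
\]
belong to $\K$. Their weak limits are $x+(y-\zeta x)$ and $x-(y-\zeta x)$. As $x$ is extreme, $y=\zeta x$. Now (D3) and \eqref{gap} give
\[
\int\zeta D(xc_j)\,d\nu\le\liminf_k\int_{E_k}D(p_kc_j)\,d\nu\le\int\zeta D(xc_j)\,d\nu-\int\zeta\eta\,d\nu .
\]
These integrals are finite and $\zeta\ge0$, so $\zeta=0$. By compactness, the claim follows.

Since $\sum_jD(p_kc_j)\le n$ for all $k$, the claim shows that every finite partial sum of $\sum_jb_j$ is at most $n$. Hence $b$ is a budget, and $x\in\K_b\subset\K$. Then $x$ is extreme in $\K_b$, and $x\in\PP$ by Lemma \ref{budget}.
\end{proof}

\subsection{Solution to Problem \ref{P1}}\label{sec-P1}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $\Theta(x)=(\langle xf_i,f_i\rangle)_{i=1}^m$, and order $\R^m$ coordinatewise. By weak compactness, $\RR(\F,n)$ is closed once we prove:
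\begin{equation}\label{round}
\text{if }p_k\in\PP\text{ and }p_k\to x\text{ weakly, then }\Theta(p)\ge\Theta(x)\text{ for some }p\in\PP .
\end{equation}
Split $(\Omega,\Sigma,\nu)$ into its atoms and an atomless remainder. The condition $D(p)\le n$ is pointwise, and $\Theta$ is countably additive over the corresponding central projections. We may therefore construct $p$ on each piece separately.

\emph{Case 1: $\Sigma$ has no atoms.} For $p,p'\in\PP$, the $\R^m$-valued measure $E\mapsto\Theta(\one_E(p-p'))$ on $\Sigma$ is atomless. Given $0\le t\le1$, Lyapunov's theorem provides a set $E$ on which it takes the value $t\,\Theta(p-p')$. Then $\one_Ep+(1-\one_E)p'$ belongs to $\PP$ and has image $t\Theta(p)+(1-t)\Theta(p')$. So $\Theta(\PP)$ is convex. The compact convex set $\Theta(\K)\subset\R^m$ is the convex hull of its extreme points, and each of these is the image of an extreme point of $\K$. By Theorem \ref{extreme}, $\Theta(\K)=\Theta(\PP)$.

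\emph{Case 2: $\Omega$ is an atom of $\Sigma$.} Now $D$ is a scalar trace on $\M$. There is a central projection $c$ such that $c\M$ has no minimal projections and $(1-c)\M\cong\bigoplus_lB(H_l)$. On the projections of $B(H_l)$, $D$ is a multiple of the rank, with a factor in $(0,\infty]$. The rank is weakly lower semicontinuous, as one sees from minors. By (D3) and Fatou's lemma, the support projection $r_0$ of $(1-c)x$ satisfies
\[
D(cx)+D(r_0)\le\liminf_kD(p_k)\le n .
\]
For $l\ge1$, let $e_l$ be the spectral projection of $cx$ for the interval $(\frac1{l+1},\frac1l]$. Then $D(e_l)<\infty$. Apply Lemma A of the Appendix to the algebra $e_l\M e_l$ and the map $(\Theta,D)$. We get a projection $r_l\le e_l$ with $\Theta(r_l)=\Theta(xe_l)$ and $D(r_l)=D(xe_l)$. The projection $p=\sum_{l\ge0}r_l$ satisfies $D(p)=D(r_0)+D(cx)\le n$ and $\Theta(p)\ge\Theta(x)$. This proves \eqref{round}.

The set $\RR_0=\RR(\F,n)\cap\prod_i[0,\|f_i\|^2]$ is thus compact, and it contains the vector of squared errors of every $V\in\VV_n$. Let $\Psi$ attain its minimum over $\RR_0$ at $t$. By monotonicity, any space whose squared errors are at most $t$ solves Problem \ref{P1}. Lemma \ref{inside}, applied in the original Hilbert space, places a solution in $\Sp_G(\F)$.

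If $\pi$ has no irreducible subrepresentation, then $\M$ has no minimal projections. In Case 2 we then have $c=1$, and the construction uses only $D(x)\le n$. So both cases give $\Theta(\K)=\Theta(\PP)$, and $\RR(\F,n)$ is convex. Formula \eqref{minimax} is von Neumann's minimax theorem for the bilinear function $\sum_iw_it_i$, with $t\in\RR_0$ and $w$ in the simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measures}(1)]
The function
\[
x\longmapsto\int\psi\big(\langle(1-x)f,f\rangle\big)\,d\mu(f)\in[0,\infty]
\]
extends $R_\mu$ to $\K$. It is concave, and it is weakly lower semicontinuous by Fatou's lemma and the metrizability of $\K$. By Bauer's principle it attains its minimum at an extreme point, which lies in $\PP$ by Theorem \ref{extreme}.
\end{proof}

\subsection{The least squares solution}

We now drop the assumption $z=1$ and take $\Gamma=G$. The computation below is a center-valued form of the usual proof of Ky Fan's maximum principle.

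\begin{proof}[Proof of Theorems \ref{construction} and \ref{unique}]
We have $\int_\Omega\int_0^\infty N\,dt\,d\nu=\tau(\GG)<\infty$, and $N(t,\omega)>n$ for $t<\theta(\omega)$. Hence $\theta\in L^1(\nu)$. For every measurable $\vartheta:\Omega\to[0,\infty)$,
\begin{equation}\label{count}
T\big(\one_{(0,\infty)}(\GG-\vartheta)\big)(\omega)=N(\vartheta(\omega),\omega).
\end{equation}
For countably valued $\vartheta$ this holds because $T$ is normal and linear over the center. The general case follows by approximating $\vartheta$ from above. Apply \eqref{count} to $\theta$, and also to $(1-1/k)\theta$ with $k\to\infty$. We obtain
\begin{equation}\label{pm}
T(p_-)=N(\theta,\cdot)\le n\ \text{ on }\Omega,\qquad T(p_+)=\lim_{t\uparrow\theta}N(t,\cdot)\ge n\ \text{ on }\Omega_+ .
\end{equation}
Off $\Omega_+$ we have $p_-=p_+=s$.

\emph{The projection $p$.} Let $e\in M_m(\A_0)$ be the diagonal projection whose first $n$ entries are the unit and whose other entries vanish. Then $T(e)=n$. By (D1), $p_-$ is equivalent to some $e'\le e$. By \eqref{pm} and (D1), $\one_{\Omega_+}(e-e')$ is equivalent to some $p'\le p_+-p_-$. The projection $p=p_-+p'$ satisfies \eqref{star}. Every $p$ satisfying \eqref{star} has $T(p)\le n$, so $V(p)\oplus V_\infty\in\VV_n$ by (D2) and Lemma \ref{length}.

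\emph{The error.} Let $V\in\VV_n$ be arbitrary, and let $Q$ be the projection onto $V(s)$. Under $W$, the operator $QP_VQ$ becomes right multiplication by some $x\in M_m(\A_0)$ with $0\le x\le s$. By (D2) and the trace property,
\begin{equation}\label{compress}
T(x)=D(QP_VQ)=D(P_VQP_V)\le D(P_V)\le n .
\end{equation}
The vectors $zf_i$ correspond to the rows of $\GG^{1/2}$, so $\sum_i\|zf_i-P_Vzf_i\|^2=\tau(\GG(1-x))$. Writing $\GG=(\GG-\theta)_+-(\GG-\theta)_-+\theta$, we get
\begin{equation}\label{identity}
\begin{split}
\sum_i\|f_i-P_Vf_i\|^2=\E_0&+\sum_i\|(1-P_V)(1-z)f_i\|^2+\tau\big((\GG-\theta)_+(1-x)\big)\\
&+\tau\big((\GG-\theta)_-\,x\big)+\int\theta\,(n-T(x))\,d\nu ,
\end{split}
\end{equation}
where $\E_0=\tau(\GG)-\tau((\GG-\theta)_+)-n\int\theta\,d\nu$. By \eqref{count}, $\tau((\GG-\theta)_+)=\int_\Omega\int_\theta^\infty N\,dt\,d\nu$. Therefore
\[
\E_0=\int_\Omega\int_0^{\theta(\omega)}\big(N(t,\omega)-n\big)\,dt\,d\nu=\int_\Omega\int_n^m\lambda(u,\omega)\,du\,d\nu ,
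\]
since both inner integrals equal the area of $\{(t,u):\ t\ge0,\ n\le u<N(t,\omega)\}$. The four terms that follow $\E_0$ in \eqref{identity} are nonnegative. They all vanish if and only if
\begin{equation}\label{equality}
V\supset V_\infty,\qquad p_-\le x\le p_+,\qquad T(x)=n\ \text{ on }\Omega_+ .
\end{equation}
Each invariant space $V\subset\Sp_G(\F)$ has $zV=V(p)$ for a unique projection $p\le s$, and then $x=p$. This proves \eqref{err} and the description of the optimal spaces inside $\Sp_G(\F)$.

\emph{The generators.} Let $p$ satisfy \eqref{star}. Since $p\precsim e$, there is an $n\times m$ matrix $y$ with $y^*y=p$. The map $a\mapsto W(ay)$ is a coisometry of $\A_0$-modules from $L^2(\A_0)^n$ onto $V(p)$. It sends the $i$-th coordinate row to $W(y_i)$, where $y_i$ is the $i$-th row of $y$. So the vectors $W(y_i)$ generate $V(p)$. Since $y(\GG+\varepsilon)^{-1/2}\GG^{1/2}\to ys=y$ in $L^2$, the limit in \eqref{gen} exists and equals $W(y_i)$. Finally, $v_j^*\varphi_1=(1-z)f_j$. Hence $\varphi_1,\dots,\varphi_n$ generate $V(p)\oplus V_\infty$.

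In the situation of part (3), choose $\nu$ as in Lemma \ref{bessel}. The orbits of the coordinate rows form a Parseval frame for $L^2(\A)^n$, and coisometries preserve Parseval frames.

\emph{Uniqueness.} We have $\lambda(u,\omega)\le t$ if and only if $N(t,\omega)\le u$. Together with \eqref{pm}, this shows that $\lambda(\cdot,\omega)$ is a positive constant near $n$ exactly when $\omega$ belongs to
\[
B=\{\omega\in\Omega_+:\ T(p_-)(\omega)<n<T(p_+)(\omega)\}.
\]
If $\nu(B)=0$, then \eqref{star} and faithfulness force $p=p_-$ where $T(p_-)=n$, and $p=p_+$ elsewhere. If $\nu(B)>0$, then the central supports of $p-p_-$ and $p_+-p$ both dominate $\one_B$. These projections thus have nonzero equivalent subprojections $r$ and $r'$, and $p-r+r'$ is a second solution of \eqref{star}.

Suppose finally that $z=1$ and $T(s)\ge n$, and let $V$ be optimal. By \eqref{equality}, $x=s$ off $\Omega_+$, so $T(x)\ge n$ on all of $\Omega$. Equality then holds throughout \eqref{compress}. Hence $D(P_V(1-Q)P_V)=0$, which means that $V\subset V(s)$.
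\end{proof}

\subsection{Problems without an optimal space}

\begin{proof}[Proof of Theorem \ref{measures}(2) and (3)]
Let $X\subset L^2(\R^d)$ consist of the functions whose Fourier transforms vanish outside $n+1$ fixed integer translates of $\Omega=[0,1)^d$. Identify $X$ with $L^2(\Omega,\C^{n+1})$, and let $e_0,\dots,e_n$ be the standard basis of $\C^{n+1}$. The shift-invariant subspaces of $X$ with at most $n$ generators correspond to the measurable fields of subspaces of $\C^{n+1}$ of dimension at most $n$; see \cite{Bow00}.

All our data will lie in $X$. By Lemma \ref{inside}, and because enlarging a space increases no distance, it is enough to consider fields of dimension exactly $n$. Such a space $V$ is described by the measurable field $r(\omega)$ of rank one projections onto the orthogonal complements, and
\[
\|f-P_Vf\|^2=\int_\Omega\langle r(\omega)f(\omega),f(\omega)\rangle\,d\omega,\qquad f\in X .
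\]

Split $\Omega$ into two sets $\Omega_1,\Omega_2$ of measure $1/2$. Choose real functions $\beta_1,\beta_2,\dots$ on $\Omega_1$, of mean zero and bounded by $1$, which together with the constants span a dense subspace of $L^2(\Omega_1)$. Put $a_0=2$ and $a_l=2(1+2^{-l}\beta_l)$ for $l\ge1$. Choose also a finite family $\mathcal B$ of orthonormal bases of $\C^{n+1}$ such that a Hermitian matrix is determined by the values of its quadratic form at their vectors. This is possible by polarization. For $l\ge0$ and $v\in B\in\mathcal B$, let
\[
g_{l,v}=\sqrt{a_l}\,\one_{\Omega_1}v,\qquad u_{l,v}(r)=\|g_{l,v}-P_Vg_{l,v}\|^2=\int_{\Omega_1}a_l\langle rv,v\rangle\,d\omega .
\]
Since $a_l\to a_0$ uniformly, the unit vectors $g_{l,v}$ form a compact set $\mathcal C$. We need three properties.
\begin{itemize}
\item[(i)] For all $r$, $l$ and $B$, the mean of $u_{l,v}(r)$ over $v\in B$ is $\frac1{n+1}$. This holds because $\operatorname{tr}r=1$ and $\int_{\Omega_1}a_l=1$.
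\item[(ii)] No field $r$ has $u_{l,v}(r)=\frac1{n+1}$ for all $l$ and $v$. Otherwise each function $\langle rv,v\rangle-\frac1{n+1}$ would be orthogonal to all the $a_l$. Then $r=\frac1{n+1}I$ a.e.\ on $\Omega_1$, and this matrix is not a projection.
\item[(iii)] There are fields $r_k$ with $u_{l,v}(r_k)\to\frac1{n+1}$ uniformly in $l$ and $v$. Let $r_k(\omega)$ be the projection onto $\C e_j$, where $j\equiv\lfloor k\omega_1\rfloor\pmod{n+1}$. Then $r_k\to\frac1{n+1}I$ weak$^*$ in $L^\infty$, and the convergence is uniform on the compact set $\{a_l\}\subset L^1(\Omega_1)$.
\end{itemize}
By (i) and (iii), the infimum over $r$ of $\max_{l,v}u_{l,v}(r)$ is $\frac1{n+1}$. By (i) and (ii), it is not attained. This proves part (3).

For part (2) we may assume that $\psi(0)=0$. Let $\kappa$ be a smooth probability density supported near $1$, and put $\tilde\psi(t)=\int\psi(\xi t)\kappa(\xi)\,d\xi$. This function is continuous, nondecreasing, and smooth on $(0,\infty)$. It converges pointwise to $\psi$ as the support of $\kappa$ shrinks, so for some $\kappa$ it is not concave. The functional defined by $\tilde\psi$ and $\mu$ equals the one defined by $\psi$ and the image of $\kappa\,d\xi\otimes\mu$ under $(\xi,f)\mapsto\sqrt\xi f$. We may therefore replace $\psi$ by $\tilde\psi$, and assume that $\psi''>0$ on an interval $[t_0-\rho,t_0+\rho]$ with $0<\rho<t_0$. In particular $\psi(t_0)>0$.

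We use $\Omega_2$ to confine the errors to this interval. Put $h_j=\sqrt2\,\one_{\Omega_2}e_j$ and $\sigma_j(r)=\|h_j-P_Vh_j\|^2$, so that $\sum_{j=0}^n\sigma_j(r)=1$. Let $\mu$ be the sum of the following point masses:
\begin{itemize}
\item mass $2^{-l}$ at $\sqrt{t_0}\,h_0+\sqrt\rho\,g_{l,v}$, for each $l\ge0$, $B\in\mathcal B$ and $v\in B$;
\item mass $M$ at $t_0\sqrt{n/\rho}\;h_j$, for $j=1,\dots,n$.
\end{itemize}
This measure is finite and compactly supported, and normalizing it does not affect the argument. Since $\Omega_1$ and $\Omega_2$ are disjoint,
\[
R_\mu(r)=\sum_{l,B}2^{-l}\sum_{v\in B}\psi\big(t_0\sigma_0(r)+\rho u_{l,v}(r)\big)+M\sum_{j=1}^n\psi\Big(\frac{nt_0^2}{\rho}\,\sigma_j(r)\Big).
\]
A field with $\sigma_0=1$ gives $R_\mu\le C:=2(n+1)(\#\mathcal B)\psi(t_0+\rho)$. Choose $M$ with $M\psi(t_0)>C$.

Suppose that $r$ is a minimizer. Then $\sigma_j(r)\le\rho/(nt_0)$ for $j\ge1$, and so $t_0-\rho\le t_0\sigma_0(r)\le t_0$. Thus $u\mapsto\psi(t_0\sigma_0(r)+\rho u)$ is strictly convex on $[0,1]$. By (i), (ii) and Jensen's inequality, the first sum strictly decreases when every $u_{l,v}(r)$ is replaced by $\frac1{n+1}$. By (iii), for large $k$ the field equal to $r_k$ on $\Omega_1$ and to $r$ on $\Omega_2$ gives a smaller value than $r$ does. This is a contradiction.
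\end{proof}

\begin{remark}
In the arXiv version of \cite{AT11}, Theorem 3.8 deduces existence for abelian groups from the assertion that every weak limit of elements of $\PP$ lies under an element of $\PP$. The fields $r_k$ show that this assertion fails for integer translations. The corresponding projections tend weakly to $\frac n{n+1}P_X$, and no member of $\VV_n$ contains $X$. The existence statement is correct, and is a case of Theorem \ref{existence}.
\end{remark}

\begin{example}\label{nonnormal}
Let $\HH=L^2(\R/\Z,\C^2)$ and let $\alpha$ be irrational. Let $U$ be multiplication by $e^{2\pi i\omega}$, and put $J(g,h)=(h(\cdot-\alpha),g(\cdot+\alpha))$. Then $J^2=I$ and
\[
U^{-1}JUJ=\operatorname{diag}(e^{-2\pi i\alpha},e^{2\pi i\alpha}).
\]
So $U$, $JUJ$ and $J$ define a unitary representation of $G=\Z^2\rtimes\Z_2$. Let $\Gamma=\Z\times\{0\}$ be the subgroup acting by the powers of $U$. It is not normal.

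The $G$-invariant spaces are the spaces $L^2(E)\oplus L^2(E-\alpha)$. Such a space has one $\Gamma$-generator exactly when $|E\cap(E-\alpha)|=0$, and its squared distance from the single datum $f=(1,1)$ is $2-2|E|$. If $k\alpha$ is within $\varepsilon$ of $\frac12$ modulo $1$, then $E=\{\omega:\ k\omega\in[0,\frac12-\varepsilon)\bmod1\}$ is admissible. The infimum is therefore $1$. If it were attained, then $E-\alpha=E^c$ up to a null set. So $E$ would be a set of measure $\frac12$ invariant under the ergodic rotation by $2\alpha$, which is impossible.
\end{example}

\begin{example}\label{nonunitary}
Let $\Z$ act on $\C^3$ by the powers of $I+A$, where $Ae_2=e_1$ and $Ae_1=Ae_3=0$. The invariant spaces with one generator are the spaces $\operatorname{span}\{v,Av\}$. None of them contains both of the data $e_1$ and $e_3$. For $v=e_3+\varepsilon e_2$, however, the least squares error tends to $0$ with $\varepsilon$.
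\end{example}

\section*{Appendix}

\subsection*{Extreme points and Lyapunov's theorem}

We collect the results on convexity used above. Let $K$ be a nonempty compact convex subset of a locally convex space.

The Krein--Milman theorem says that $K$ is the closed convex hull of its extreme points. Milman's converse says that if $K$ is the closed convex hull of $P$, then all its extreme points lie in $\overline P$. In finite dimensions, $K$ is the convex hull of its extreme points (Minkowski).

Every nonempty closed set $F\subset K$ with the property that $x,x'\in K$ and $\frac12(x+x')\in F$ imply $x,x'\in F$ contains an extreme point of $K$. Consequently, each extreme point of a continuous affine image of $K$ is the image of an extreme point of $K$. For the same reason, a lower semicontinuous concave function $K\to[0,\infty]$ attains its minimum at an extreme point (Bauer's principle).

Lyapunov's theorem says that the range of an atomless $\R^m$-valued measure is convex. The following operator version is due to Akemann and Anderson \cite{AA91}, and its proof follows Lindenstrauss \cite{Lin66}.

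\begin{lemmaA}
Let $\mathcal N$ be a von Neumann algebra without minimal projections, and let $\Theta:\mathcal N\to\C^k$ be linear and weak$^*$ continuous. For every $x\in\mathcal N$ with $0\le x\le1$ there is a projection $p\in\mathcal N$ with $\Theta(p)=\Theta(x)$.
\end{lemmaA}

\begin{proof}
Let $p$ be an extreme point of $\{y\in\mathcal N:\ 0\le y\le1,\ \Theta(y)=\Theta(x)\}$. If $p$ is not a projection, then $e=\one_{[\varepsilon,1-\varepsilon]}(p)\ne0$ for some $\varepsilon>0$. The algebra $e\mathcal Ne$ is infinite dimensional, so it contains a self-adjoint $y\ne0$ with $\Theta(y)=0$ and $\|y\|\le\varepsilon$. Both $p+y$ and $p-y$ then belong to the set, a contradiction.
\end{proof}

\end{document}
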